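\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dG}{d\Gamma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bul}{\smallskip\noindent\textbullet\ }

\title[Decoherence for a heavy particle in a gas]{Decoherence for a heavy particle in a gas of light particles: derivation of the master equation}
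\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a heavy quantum particle in a three-dimensional ideal gas of $N$ light particles. The mass ratio $\eps$ is small and the gas has density of order $\eps$, so that collisions occur at a finite rate.

Starting from the $(N+1)$-body Schr\"odinger equation, we prove that the state of the heavy particle converges to the solution of the Gallis--Fleming master equation, with the exact scattering amplitude. The error in trace norm is $O(\sqrt\eps)$, uniformly in $N\ge\eps^{-5}$, and grows at most polynomially in time. The potential need not be small or repulsive, and the gas may be Maxwellian.

The proof rests on a norm approximation of the whole system, in which the gas moves freely and the heavy particle emits the scattered waves. This carries the one-collision theorem of Adami, Hauray and Negulescu over to the thermodynamic limit.
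\end{abstract}

\maketitle

\section{Introduction}

Consider a quantum particle, prepared in a superposition of two wave packets, that travels through a rarefied gas of much lighter particles. Each collision leaves in the gas some information on its position, and the fringes seen when the packets meet are weaker than in vacuum. Since Joos and Zeh \cite{JZ} and Gallis and Fleming \cite{GF}, this loss of coherence has been described by a master equation. Our purpose is to deduce that equation from the Schr\"odinger dynamics.

We set $\hbar=1$, and give mass $1$ to the heavy particle and mass $\eps\in(0,1]$ to the light ones. Their positions are $X\in\R^3$ and $x_1,\dots,x_N\in\R^3$, and the Hamiltonian is
\begin{equation}\label{HN}
H_{\eps,N}=-\frac12\Delta_X+\frac1\eps\sum_{j=1}^N\Bigl(-\frac12\Delta_{x_j}+V(x_j-X)\Bigr).
\end{equation}
The momenta of the light particles are of order one and have distribution $\mu$. Their speeds are thus of order $\eps^{-1}$, and a finite collision rate corresponds to a density $\eps\nu$, with $\nu>0$ fixed. The expected equation for the density operator of the heavy particle is
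\begin{gather}
\partial_t\rho(X,X')=\frac i2(\Delta_X-\Delta_{X'})\rho(X,X')-F(X-X')\rho(X,X'),\label{GF}\\
F(Y)=\nu\int_{\R^3}\mu(k)\,|k|\int_{S^2}|f(|k|\omega,k)|^2\bigl(1-e^{i(k-|k|\omega)\cdot Y}\bigr)\,d\omega\,dk,\label{F}
\end{gather}
where $f$ is the scattering amplitude of $V$. The constant in \eqref{F} is that of Hornberger and Sipe \cite{HS}, who corrected a factor $2\pi$ in \cite{GF}.

We have three goals. The first is to approximate in norm the state of the heavy particle and the gas together (Theorem \ref{thm1}). The second is to derive \eqref{GF} with an explicit error (Theorem \ref{thm2}). The third is to deduce the damping of the fringes in the $(N+1)$-body system (Corollary \ref{fringes}).

The small mass ratio limit for one light particle was studied in \cite{DFT,AFFT1,CCF,Cl1}. Adami, Hauray and Negulescu \cite{AHN} proved that, for an incoming particle, the evolution reduces to one instantaneous collision followed by free motion. Their error is a one-body scattering remainder plus $O(\eps+\eps^{1-\gamma})$, where $\eps^{1-\gamma}$ is the arrival time. For several particles they iterate the collision operator, without deriving the iteration from the many-body dynamics. Adami, Figari, Finco and Teta \cite{AFFT2} treat a fixed number $N$ of light particles, with error $C\sqrt{\eps/t}$ and $C$ depending on $N$. They leave open the limit $N\to\infty$ and the derivation of a master equation. Summing errors over the particles cannot settle this question, because about $\eps^{-2}$ of them are within reach of the heavy one in unit time.

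Master equations have been obtained rigorously in neighbouring settings. Gomez and Hauray \cite{GH} and Clark \cite{Cl2} start from instantaneous collisions at Poisson times, so the Markov property is part of their models. D\"umcke \cite{Du} derives a semigroup in the low density limit for a system with finitely many levels. De Roeck and Spehner \cite{DS} treat a lattice particle coupled weakly and linearly to boson fields. Eng and Erd\H os \cite{EE} obtain the classical linear Boltzmann equation for static scatterers. To our knowledge, \eqref{GF} has not previously been derived from \eqref{HN}.

Our results go beyond \cite{AHN,AFFT2} in three respects. First, the bounds are uniform as $N\to\infty$ at fixed density. Second, collisions take place at all times, and we assume nothing about their order, their separation or the absence of recollisions. Third, the potential may have either sign and may have bound states. On the other hand, we work in dimension three with smooth potentials, and we do not claim that the rate $\sqrt\eps$ is optimal.

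The argument is as follows. A Poisson gas can be represented as a coherent state. After removing that state, we write the interaction as a term linear in the field plus a remainder. The remainder is quadratic in the difference between the field and the stationary scattered wave. Near the heavy particle, this difference is smaller than the wave itself by a factor $\eps$, since the particle hardly moves while the wave leaves it. One estimate, Lemma \ref{key}, expresses this fact and yields both theorems.

Several tools are borrowed. The use of Weyl operators goes back to Hepp \cite{He}; see also \cite{RoS}. Completing a square with the scattering solution is a device from the theory of dilute Bose gases \cite{BFS}. Linear couplings for an impurity in a condensate are derived, in other regimes, in \cite{LP,LPS,LT}. Our moment bound is a smoothing estimate in the spirit of Kato \cite{Ka}, written in the momentum transfer variables used in \cite{VH}.

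Section \ref{sec2} contains the notation and hypotheses, and Section \ref{sec3} the two theorems. In Section \ref{sec4} we compute the collision term and its effect on interference. The proofs are in Section \ref{sec5}. The Appendix contains two technical lemmas, and shows how to remove the term $\eps^{1-\gamma}$ from the two-body estimate of \cite{AHN}.

\section{Preliminaries}\label{sec2}

The heavy particle starts in a state $\rho_0$. The light particles are distinguishable and initially independent. Each is in the state
\[
\gamma_L=\int_{\R^3}\mu(k)\,|\chi_{L,k}\ra\la\chi_{L,k}|\,dk,\qquad
\chi_{L,k}(x)=L^{-3/2}\theta(x/L)e^{ik\cdot x},
\]
where $\theta(0)=1$, $\|\theta\|_2=1$, and $L\ge1$ is the size of the cloud. With $n$ light particles, the state of the heavy one at time $t$ is the partial trace
\[
\rho_{n,L}(t)=\Tr_{x_1,\dots,x_n}\bigl[e^{-itH_{\eps,n}}(\rho_0\otimes\gamma_L^{\otimes n})e^{itH_{\eps,n}}\bigr].
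\]
The density at the centre of the cloud equals $\eps\nu$ when the number of particles is
\begin{equation}\label{NL}
N=\eps\nu L^3 .
\end{equation}
We always link $N$ and $L$ by \eqref{NL}. When $N$ is an integer we put $\rho^M_{\eps,N}(t):=\rho_{N,L}(t)$.

\subsection{Notation}\mbox{}

\bul Scalar products are antilinear in the first factor, $\la x\ra=(1+|x|^2)^{1/2}$, the Fourier transform is unitary, and $\|\cdot\|_{\cL^1}$ is the trace norm. We set $H_0=-\frac12\Delta$ and $U_0(t)=e^{-itH_0}$. For the heavy particle, $P=-i\nabla_X$ and $K=\frac12|P|^2$.

\bul We keep the label $k$ as an extra variable of each light particle. Thus $y=(x,k)$ and $\fh=L^2(\R^6,dy)$. On $\fh$ we use the operators
\[
p=-i\nabla_x,\qquad q=p-k,\qquad \ell=\tfrac12(|p|^2-|k|^2)=k\cdot q+\tfrac12|q|^2 .
\]

\bul $\cF$ is the symmetric Fock space over $\fh$, with vacuum $\Omega$, number operator $\cN$ and annihilation operators $a(y)$. We write $\dG$ for second quantization, $a(v)=\int\overline{v(y)}a(y)\,dy$, $\Phi(v)=a(v)+a^*(v)$ and $W(v)=e^{a^*(v)-a(v)}$. We use the standard facts
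\begin{gather}
W(v)\Omega=e^{-\|v\|^2/2}\bigoplus_{n\ge0}\frac{v^{\otimes n}}{\sqrt{n!}},\qquad W(v)^*a(y)W(v)=a(y)+v(y),\label{weyl}\\
\Bigl\|\int a^*(y)Z(y)\,dy\Bigr\|^2\le\int\|(\cN+1)^{1/2}Z(y)\|^2dy,\qquad
\|\Phi(v)\Psi\|\le2\|v\|\,\|(\cN+1)^{1/2}\Psi\|.\label{astar}
\end{gather}

\bul The full Hilbert space is $\cH=L^2(\R^3_X)\otimes\cF$. Let $\cQ=\dG(\la q\ra)$, so that $\cQ\ge\cN$, and set
\[
\|\Psi\|_{(n)}=\sum_{j+|\alpha|+|\beta|\le n}\|\cQ^jP^\beta X^\alpha\Psi\| .
\]
For $\varphi\in L^2(\R^3)$, $\|\varphi\|_{(n)}$ means $\|\varphi\otimes\Omega\|_{(n)}$. This norm is equivalent to $\|(1+|X|^2+|P|^2)^{n/2}\varphi\|_2$.

\bul In the proofs, times lie in an interval $[0,T]$, and $A\lesssim B$ means $A\le C\la T\ra^\kappa B$. The exponent $\kappa$ depends only on the indices involved. The constant $C$ may also depend on $V,\mu,\theta,\nu$, but never on $\eps$, $L$ or $T$.

\subsection{Assumptions}
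Let $G_k(x)=e^{i|k||x|}/(2\pi|x|)$ be the outgoing Green function of $H_0-\frac12|k|^2$. We assume the following throughout Sections \ref{sec3}--\ref{sec5}.
\begin{itemize}
\item[(H1)] $V$ is a real Schwartz function on $\R^3$.
\item[(H2)] The Lippmann--Schwinger equation $\psi_k=e^{ik\cdot x}-G_k*(V\psi_k)$ has a solution for each $k$, measurable in $(x,k)$, with $\sup_k\|\psi_k\|_\infty<\infty$.
\item[(H3)] $\theta$ is a Schwartz function, and $\mu$ is a probability density with $\mu(k)\le C_n\la k\ra^{-n}$ for every $n$.
\end{itemize}

Hypothesis (H2) holds whenever zero is neither an eigenvalue nor a resonance of $H_0+V$, and in particular for every $V\ge0$ satisfying (H1). Indeed, in that case $\la x\ra^{-3}(H_0+V-E-i0)^{-1}\la x\ra^{-3}$ is norm continuous and uniformly bounded for $E\ge0$ \cite{Ag,JK}. The function $\psi_k=e^{ik\cdot x}-(H_0+V-\frac12|k|^2-i0)^{-1}Ve^{ik\cdot x}$ then solves the equation, and $\la x\ra^{-3}\psi_k$ is bounded in $L^2$ uniformly in $k$. The Cauchy--Schwarz inequality in the equation gives the bound in $L^\infty$. Hypothesis (H3) covers Maxwellians with any positive temperature and any drift.

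The source, the scattered wave and the scattering amplitude are
\[
\tau_k=V\psi_k,\qquad w_k=\psi_k-e^{ik\cdot x}=-G_k*\tau_k,\qquad f(k',k)=-\frac1{2\pi}\int e^{-ik'\cdot x}\tau_k(x)\,dx .
\]
We have $\Delta\psi_k=(2V-|k|^2)\psi_k$. Applying $\|\nabla v\|_\infty\le C(\|v\|_\infty+\|\Delta v\|_\infty)$ repeatedly gives $\|\partial^\alpha\psi_k\|_\infty\le C_\alpha\la k\ra^{2|\alpha|}$. Hence every Schwartz seminorm of $\tau_k$ grows at most polynomially in $k$. With $m(k)=\sqrt{\nu\mu(k)}$, it follows that
\begin{equation}\label{tauhat}
m(k)\,|\widehat\tau_k(k+q)|\le C_n\la k\ra^{-n}\la q\ra^{-n}\qquad\text{for all }n .
\end{equation}
Finally, we define the following functions of $y=(x,k)$:
\begin{align*}
u(y)&=m(k)e^{ik\cdot x},& V^X(y)&=V(x-X),\\
w^X(y)&=m(k)e^{ik\cdot X}w_k(x-X),&\tau^X(y)&=m(k)e^{ik\cdot X}\tau_k(x-X).
\end{align*}
They satisfy
\begin{equation}\label{rel}
\tau^X=V^X(u+w^X),\qquad |w^X(y)|\le Cm(k),\qquad
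\widehat{\tau^X}(p,k)=m(k)\widehat\tau_k(p)e^{-iq\cdot X}.
\end{equation}

\section{Analytical results}\label{sec3}

We begin with a pure state $\rho_0=|\varphi\ra\la\varphi|$ and a Poisson number of light particles with mean $N$. Define
\[
g_0(y)=\sqrt\eps\,\theta(x/L)u(y),\qquad g_t=e^{-it\ell/\eps}g_0,\qquad
\mathbb H=K+\eps^{-1}\dG(\ell+V^X),
\]
and let $\Psi_\eps(t)=e^{-it\mathbb H}\,\varphi\otimes W(g_0)\Omega$. On the $n$-particle sector, $\mathbb H$ equals $H_{\eps,n}-\frac1{2\eps}\sum_j|k_j|^2$, and the last sum only produces a phase at fixed $k_1,\dots,k_n$. Moreover $\|g_0\|^2=N$ and $g_0(y)=\sqrt{N\mu(k)}\,\chi_{L,k}(x)$. By \eqref{weyl},
\begin{equation}\label{poisson}
\Tr_\cF|\Psi_\eps(t)\ra\la\Psi_\eps(t)|=\sum_{n\ge0}e^{-N}\frac{N^n}{n!}\,\rho_{n,L}(t).
\end{equation}
Thus $\Psi_\eps(t)$ is an exact purification of the Poisson gas.

\begin{defi}
The \emph{emission Hamiltonian} is
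\[
H^a=K+\eps^{-1}\dG(\ell)+\eps^{-1/2}\Phi(\tau^X)+c,\qquad c=\int V^X\bigl(|u|^2-|w^X|^2\bigr)dy .
\]
The real number $c$ does not depend on $X$. We set $U(t)=e^{-itH^a}$ and $\Psi^a(t)=U(t)\,\varphi\otimes\Omega$. Self-adjointness is proved in Lemma \ref{domain}.
\end{defi}

\begin{thm}\label{thm1}
Assume {\rm(H1)--(H3)}. There exist an absolute constant $\kappa$ and a constant $C=C(V,\mu,\theta,\nu)$ such that, for all $0<\eps\le1$, $L\ge1$, $t\ge0$ and all $\varphi$ with $\|\varphi\|_{(9)}<\infty$,
\[
\|\Psi_\eps(t)-W(g_t)\Psi^a(t)\|\le C\la t\ra^\kappa\Bigl(\sqrt\eps+\frac1{\eps^{3/2}L}\Bigr)\|\varphi\|_{(9)} .
\]
\end{thm}

\begin{rem}
The operator $W(g_t)$ describes the freely moving cloud, while $\Psi^a$ describes the heavy particle and the waves it has scattered. Under $H^a$ these waves no longer feel the potential. All orders of the Born series are contained in the source $\tau_k=V\psi_k$.
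\end{rem}

We turn to the heavy particle alone.

\begin{defi}[Collision generator]
Let $\lambda$ be the measure on $\R^3$ given by
\[
\int\phi(\xi)\,\lambda(d\xi)=\nu\int\mu(k)|k|\int_{S^2}|f(|k|\omega,k)|^2\phi(k-|k|\omega)\,d\omega\,dk .
\]
It is finite because $f$ is bounded. For $\rho$ of trace class we set
\[
\cG\rho=\int\bigl(e^{i\xi\cdot X}\rho\,e^{-i\xi\cdot X}-\rho\bigr)\lambda(d\xi).
\]
\end{defi}

The kernel of $\cG\rho$ is $-F(X-X')\rho(X,X')$, with $F$ as in \eqref{F}. Since $\cG$ is bounded, the equation $\partial_t\rho=-i[K,\rho]+\cG\rho$, which is \eqref{GF}, has a unique mild solution $\rho^{M,a}(t)$ with initial value $\rho_0$. Expanding in the first term of $\cG$ writes the solution map as a Poisson average of unitary conjugations. It is therefore a contraction in trace norm.

\begin{thm}\label{thm2}
Assume {\rm(H1)--(H3)}. There exist an absolute constant $\kappa$ and a constant $C=C(V,\mu,\theta,\nu)$ such that, for all $0<\eps\le1$, all integers $N\ge\eps\nu$, all $t\ge0$ and every density operator $\rho_0$,
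\begin{equation}\label{main}
\|\rho^M_{\eps,N}(t)-\rho^{M,a}(t)\|_{\cL^1}\le C\la t\ra^\kappa\Bigl(\sqrt\eps+\frac1{\eps^{7/6}N^{1/3}}\Bigr)\Tr\bigl[(1+|X|^2+|P|^2)^9\rho_0\bigr].
\end{equation}
Even when this moment is infinite, the left-hand side tends to zero, locally uniformly in $t$, as $\eps\to0$ and $\eps^{7/2}N\to\infty$.
\end{thm}

\begin{rem}
For $N\ge\eps^{-5}$ the error is $O(\la t\ra^\kappa\sqrt\eps)$, uniformly in $N$. In particular one may let $N\to\infty$ first. The approximation remains valid up to times $\eps^{-\delta}$ with $2\kappa\delta<1$, during which the mean number of collisions diverges.
\end{rem}

\begin{rem}\label{coupling}
In \cite{AHN} the potential is multiplied by $(1+\eps)/\eps$ rather than $1/\eps$. Both theorems hold with that convention too, with the same $H^a$ and $F$. This is checked at the end of Section \ref{P1}.
\end{rem}

\section{The collision generator. Computation of $F$}\label{sec4}

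In the proof, $F$ arises from pairing the source at one position with the scattered wave at another. Below, $\la\tau^{X'},w^X\ra$ denotes the absolutely convergent integral $\int\overline{\tau^{X'}}w^Xdy$.

\begin{prop}\label{optical}
The number $\la\tau^X,w^X\ra$ does not depend on $X$, and
\[
i\la\tau^{X'},w^X\ra-i\la w^{X'},\tau^X\ra=\int e^{i\xi\cdot(X-X')}\lambda(d\xi).
\]
\end{prop}

\begin{proof}
The first claim follows by translating $x$. Since $w^X(\cdot,k)=-G_k*\tau^X(\cdot,k)$, the left-hand side equals
\[
\iiint\overline{\tau^{X'}(x,k)}\;2\operatorname{Im}G_k(x-x')\;\tau^X(x',k)\,dx\,dx'\,dk .
\]
It remains to insert the identities
\begin{gather*}
2\operatorname{Im}G_k(z)=\frac{\sin(|k||z|)}{\pi|z|}=\frac{|k|}{4\pi^2}\int_{S^2}e^{i|k|\omega\cdot z}d\omega,\\
\int e^{-i|k|\omega\cdot x}\tau^X(x,k)\,dx=-2\pi\,m(k)f(|k|\omega,k)\,e^{i(k-|k|\omega)\cdot X}.\qedhere
\end{gather*}
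\end{proof}

Theorem \ref{thm2} determines the damping of each Fourier mode of the position density.

\begin{cor}\label{fringes}
For every $\zeta\in\R^3$, the quantity
\[
\Bigl|\Tr\bigl[e^{i\zeta\cdot X}\rho^M_{\eps,N}(t)\bigr]-e^{-\int_0^tF(s\zeta)ds}\,\Tr\bigl[e^{i\zeta\cdot X}e^{-itK}\rho_0e^{itK}\bigr]\Bigr|
\]
is bounded by the right-hand side of \eqref{main}.
\end{cor}

\begin{proof}
Let $A_s=e^{isK}e^{i\zeta\cdot X}e^{-isK}=e^{i\zeta\cdot(X+sP)}$. Then $e^{-i\xi\cdot X}A_se^{i\xi\cdot X}=e^{is\zeta\cdot\xi}A_s$. Hence $z(s)=\Tr[A_{t-s}\rho^{M,a}(s)]$ satisfies $z'(s)=-F((t-s)\zeta)z(s)$. Integrate from $0$ to $t$ and apply Theorem \ref{thm2}.
\end{proof}

Take for instance the two bumps of \cite{AHN}, with momenta $\pm p_H$, which meet at time $t_*$. Their fringes have wave vector $2p_H$. The gas multiplies the amplitude of that mode by $\exp(-\int_0^{t_*}\operatorname{Re}F(2sp_H)\,ds)$, where $2sp_H$ is the separation of the bumps a time $s$ before they meet.

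\section{Proofs}\label{sec5}

By density we may take $\varphi$ in the Schwartz class. All computations then take place in the space $\cD$ of smooth vectors of Lemma \ref{domain}.

\subsection{Two estimates for the emission dynamics}

The commutation relations give
\[
a(\cdot)H^a=(H^a+\eps^{-1}\ell)\,a(\cdot)+\eps^{-1/2}\tau^X
\]
as maps from $\cD$ to $L^2(dy;\cH)$, with $\ell$ acting on $y$. Integrating in time, we obtain the usual pull-through formula
\begin{equation}\label{pull}
a(\cdot)U(t)\Psi=U(t)e^{-it\ell/\eps}a(\cdot)\Psi-\frac i{\sqrt\eps}\int_0^tU(t-t')\bigl[e^{-i(t-t')\ell/\eps}\tau^X\bigr]U(t')\Psi\,dt' .
\end{equation}
For fixed $y$, the bracket acts on $\cH$ as multiplication by a function of $X$.

Although the coupling in $H^a$ is of size $\eps^{-1/2}$, moments stay bounded uniformly in $\eps$.

\begin{lem}\label{moments}
For every $n$ and every $\Psi\in\cD$, $\|U(t)\Psi\|_{(n)}\lesssim\|\Psi\|_{(n)}$.
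\end{lem}

\begin{proof}
\emph{Step 1. Moments of $\cQ$.} We prove by induction on $j$ that, uniformly in $b\ge1$,
\begin{equation}\label{indQ}
\|(\cQ+b)^{j/2}U(t)\Psi\|\lesssim\|(\cQ+b)^{j/2}\Psi\| .
\end{equation}
For $j=0$ this is unitarity. Assume it for some $j$. Let $\widehat a(q,k)$ be the annihilation operator at momentum $p=k+q$. From $\widehat a(q,k)\cQ=(\cQ+\la q\ra)\widehat a(q,k)$ we get, for $Z\in\cD$,
\begin{equation}\label{idQ}
\|\cQ^{(j+1)/2}Z\|^2=\iint\la q\ra\,\|(\cQ+\la q\ra)^{j/2}\,\widehat a(q,k)Z\|^2dk\,dq .
\end{equation}
Take $Z=U(t)\Psi$ and insert the Fourier transform of \eqref{pull}. By \eqref{indQ} with $b=\la q\ra$, and by \eqref{idQ} for $\Psi$, the contribution of the first term is $\lesssim\|\cQ^{(j+1)/2}\Psi\|^2$. By \eqref{rel}, the second term is
\[
I(q,k)=-\frac i{\sqrt\eps}\,m(k)\widehat\tau_k(k+q)\int_0^te^{-i(t-t')k\cdot q/\eps}\,Y_q(t')\,dt',
\]
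where
\[
Y_q(t')=e^{-i(t-t')|q|^2/(2\eps)}\,U(t-t')e^{-iq\cdot X}U(t')\Psi .
\]
The vector $Y_q$ does not depend on $k$. As $e^{-iq\cdot X}$ commutes with $\cQ$, two applications of \eqref{indQ} give
\[
\|(\cQ+\la q\ra)^{j/2}Y_q(t')\|\lesssim\la q\ra^{j/2}\|(\cQ+1)^{j/2}\Psi\| .
\]
For $q\ne0$ write $k=k_\perp+k_\parallel\,q/|q|$ with $k_\perp\perp q$. By \eqref{tauhat},
\[
m(k)^2|\widehat\tau_k(k+q)|^2\le C\la k_\perp\ra^{-3}\la q\ra^{-j-5}.
\]
For any $Y\in L^2([0,t];\cH)$, Plancherel's theorem gives
\[
\int_\R\Bigl\|\int_0^te^{-i(t-t')k_\parallel|q|/\eps}Y(t')\,dt'\Bigr\|^2dk_\parallel=\frac{2\pi\eps}{|q|}\int_0^t\|Y(t')\|^2dt' .
\]
This factor $\eps$ cancels the square of the coupling, so that
\[
\int\|(\cQ+\la q\ra)^{j/2}I(q,k)\|^2dk\lesssim|q|^{-1}\la q\ra^{-5}\|(\cQ+1)^{j/2}\Psi\|^2 .
\]
Since $|q|^{-1}\la q\ra^{-4}$ is integrable on $\R^3$, we obtain $\|\cQ^{(j+1)/2}U(t)\Psi\|\lesssim\|(\cQ+1)^{(j+1)/2}\Psi\|$. Now $(\cQ+b)^{j+1}$ is comparable with $\cQ^{j+1}+b^{j+1}$, so unitarity gives \eqref{indQ} for $j+1$.

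\emph{Step 2. Moments of $P$.} By the last identity in \eqref{rel}, the total momentum $\Pi=P+\dG(q)$ commutes with $U(t)$. In Fourier variables $\Pi$, $P$ and $\cQ$ are multiplication operators, and $|\Pi-P|\le\cQ$. Hence $\|(1+|P|+\cQ)^n\Psi\|$ is comparable with $\|\la\Pi\ra^n\Psi\|+\|\cQ^n\Psi\|$. By Step 1,
\[
\|(1+|P|+\cQ)^nU(t)\Psi\|\lesssim\|(1+|P|+\cQ)^n\Psi\| .
\]

\emph{Step 3. Moments of $X$.} Let $\|\cdot\|_{(n,r)}$ be the part of $\|\cdot\|_{(n)}$ with $|\alpha|\le r$. We show that $\|U(t)\Psi\|_{(n,r)}\lesssim\|\Psi\|_{(n,r)}$ for all $n\ge r$, by induction on $r$. Step 2 is the case $r=0$. For $r\ge1$, the norm $\|\Psi\|_{(n,r)}$ is comparable with $\|\Psi\|_{(n,0)}+\sum_i\|X_i\Psi\|_{(n-1,r-1)}$. Since $i[H^a,X_i]=P_i$,
\[
X_iU(t)\Psi=U(t)X_i\Psi+\int_0^tU(t-t')P_iU(t')\Psi\,dt' .
\]
We also have $\|P_iZ\|_{(n-1,r-1)}\le C\|Z\|_{(n,r-1)}$. The induction hypothesis then gives
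\[
\|X_iU(t)\Psi\|_{(n-1,r-1)}\lesssim\|X_i\Psi\|_{(n-1,r-1)}+\|\Psi\|_{(n,r-1)} .
\]
This closes the induction, and $r=n$ is the lemma.
\end{proof}

We now compare the field with the stationary scattered wave. Set
\[
\beta(t,y)=\bigl(a(y)-\sqrt\eps\,w^X(y)\bigr)\Psi^a(t),\qquad
B(t)=\Bigl(\int\la x\ra^{-8}\|\beta(t,y)\|_{(6)}^2\,dy\Bigr)^{1/2}.
\]

\begin{lem}\label{key}
We have $B(t)\lesssim\bigl(\eps^{1/2}\la t/\eps\ra^{-5/4}+\eps^{3/2}\bigr)\|\varphi\|_{(9)}$. In particular,
\[
\int_0^TB(t)\,dt\lesssim\eps^{3/2}\|\varphi\|_{(9)} .
\]
\end{lem}

\begin{proof}
For $s\ge0$ let $w^X_s(y)=-i\int_s^\infty[e^{-i\sigma\ell}\tau^X](y)\,d\sigma$. By Lemma \ref{decay}, $w^X_0=w^X$ and
\begin{equation}\label{wbound}
|\partial_X^\alpha w^X_s(y)|\le C_\alpha\la X\ra^2d_s(y),\qquad
\Bigl(\int\la x\ra^{-8}d_s(y)^2dy\Bigr)^{1/2}\le C\la s\ra^{-5/4}.
\end{equation}
Fix $y$. The function $w^X_s(y)$ of $X$ commutes with every term of $H^a$ except $K$. Therefore, with $s=(t-t')/\eps$,
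\[
\frac d{dt'}\Bigl(U(t-t')\,w^X_s(y)\,\Psi^a(t')\Bigr)=U(t-t')\Bigl(i[K,w^X_s(y)]-\frac i\eps[e^{-is\ell}\tau^X](y)\Bigr)\Psi^a(t').
\]
Integrate over $[0,t]$, multiply by $\sqrt\eps$, and compare with \eqref{pull}, where $a(y)\Psi^a(0)=0$. For almost every $y$ we find
\begin{equation}\label{beta}
\beta(t,y)=-\sqrt\eps\,U(t)w^X_{t/\eps}(y)\Psi^a(0)-i\sqrt\eps\int_0^tU(t-t')\bigl[K,w^X_{(t-t')/\eps}(y)\bigr]\Psi^a(t')\,dt' .
\end{equation}
Here $[K,w]=-\nabla_Xw\cdot\nabla_X-\frac12\Delta_Xw$. By \eqref{wbound} and the Leibniz rule,
\[
\|w^X_s(y)Z\|_{(6)}+\|[K,w^X_s(y)]Z\|_{(6)}\le Cd_s(y)\|Z\|_{(9)} .
\]
Lemma \ref{moments} now yields
\[
\|\beta(t,y)\|_{(6)}\lesssim\sqrt\eps\Bigl(d_{t/\eps}(y)+\eps\int_0^{t/\eps}d_s(y)\,ds\Bigr)\|\varphi\|_{(9)} .
\]
Take the norm in $L^2(\la x\ra^{-8}dy)$ and use Minkowski's inequality and \eqref{wbound}. The claims follow because $\la s\ra^{-5/4}$ is integrable.
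\end{proof}

We record three consequences of the definition of $B$. They follow from the inequality $\la x-X\ra^{-n}\le C\la x\ra^{-n}\la X\ra^n$, from Cauchy--Schwarz, and from $\int m(k)^2\la x\ra^{-4}dy<\infty$. First,
\begin{equation}\label{use1}
\int\|(\cN+1)^{1/2}V^X(y)\beta(t,y)\|^2dy\le CB(t)^2 .
\end{equation}
Next, if $|v^X(y)|\le Cm(k)\la x-X\ra^{-6}$, then
\begin{equation}\label{use2}
\int\|v^X(y)\beta(t,y)\|\,dy\le CB(t),\qquad
\int\|v^X(y)Z\|\,\|\beta(t,y)\|\,dy\le CB(t)\|Z\|_{(6)} .
\end{equation}
This applies to $\tau^X$, to $V^Xw^X$ and to their conjugates.

\subsection{Proof of Theorem \ref{thm1}}\label{P1}\mbox{}

\smallskip\noindent\textbf{Step 1. The free cloud.}
With $s=t/\eps$, Galilean invariance gives $g_t=\sqrt\eps\,u\,\vartheta_t$, where
\[
\vartheta_t(x,k)=(2\pi)^{-3/2}\int\widehat\theta(\xi)\exp\Bigl(\frac{i\xi\cdot(x-sk)}L-\frac{is|\xi|^2}{2L^2}\Bigr)d\xi .
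\]
Since $\theta(0)=1$ and $L\ge1$,
\begin{equation}\label{cloud}
|\vartheta_t(y)|\le C,\qquad|\vartheta_t(y)-1|\le\frac CL\Bigl(|x|+\frac t\eps\la k\ra\Bigr).
\end{equation}

\smallskip\noindent\textbf{Step 2. Completing the square.}
Let $\Theta(t)=W(g_t)\Psi^a(t)$, so that $\Theta(0)=\Psi_\eps(0)$. We have
\[
W(g_t)=e^{-it\dG(\ell)/\eps}\,W(g_0)\,e^{it\dG(\ell)/\eps}.
\]
Together with \eqref{weyl}, this gives $(\mathbb H-i\partial_t)\Theta(t)=W(g_t)R(t)\Psi^a(t)$, where
\[
R(t)=\frac1\eps\dG(V^X)+\frac1{\sqrt\eps}\Phi(V^Xu\,\vartheta_t)+\int V^X|u\,\vartheta_t|^2dy-\frac1{\sqrt\eps}\Phi(\tau^X)-c .
\]
By \eqref{rel}, $V^Xu-\tau^X=-V^Xw^X$. Using the definition of $c$, we obtain $R(t)=R_1+R_2(t)$ with
\begin{align*}
R_1&=\frac1\eps\int V^X(y)\bigl(a^*(y)-\sqrt\eps\,\overline{w^X(y)}\bigr)\bigl(a(y)-\sqrt\eps\,w^X(y)\bigr)dy,\\
R_2(t)&=\frac1{\sqrt\eps}\Phi\bigl(V^Xu\,(\vartheta_t-1)\bigr)+\int V^X|u|^2\bigl(|\vartheta_t|^2-1\bigr)dy .
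\end{align*}
By Duhamel's formula and unitarity,
\begin{equation}\label{duh}
\|\Psi_\eps(t)-\Theta(t)\|\le\int_0^t\bigl(\|R_1\Psi^a(t')\|+\|R_2(t')\Psi^a(t')\|\bigr)dt' .
\end{equation}

\smallskip\noindent\textbf{Step 3. The two remainders.}
By the definition of $\beta$,
\[
R_1\Psi^a(t)=\frac1\eps\int a^*(y)V^X(y)\beta(t,y)\,dy-\frac1{\sqrt\eps}\int V^X(y)\overline{w^X(y)}\,\beta(t,y)\,dy .
\]
By \eqref{astar}, \eqref{use1} and \eqref{use2}, its norm is at most $C\eps^{-1}B(t)$. By Lemma \ref{key}, the time integral of this bound is $\lesssim\sqrt\eps\,\|\varphi\|_{(9)}$.

By \eqref{cloud}, both $\|V^Xu(\vartheta_t-1)\|_\fh$ and the modulus of the scalar term in $R_2(t)$ are at most $CL^{-1}(\la X\ra+t/\eps)$. Applying \eqref{astar} at fixed $X$, and then Lemma \ref{moments}, we get
\[
\|R_2(t)\Psi^a(t)\|\lesssim\eps^{-3/2}L^{-1}\|\Psi^a(t)\|_{(2)}\lesssim\eps^{-3/2}L^{-1}\|\varphi\|_{(2)} .
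\]

\smallskip\noindent\textbf{Conclusion.}
Insert these bounds in \eqref{duh} and take $T=t$. \qed

\medskip
To justify Remark \ref{coupling}, note that the other convention adds to $R(t)\Psi^a(t)$ the vector
\[
\int V^X(y)\bigl(a^*(y)+\overline{g_t(y)}\bigr)\Bigl(\beta(t,y)+\bigl(\sqrt\eps\,w^X(y)+g_t(y)\bigr)\Psi^a(t)\Bigr)dy .
\]
Since $\sqrt\eps|w^X|+|g_t|\le C\sqrt\eps\,m(k)$, the bounds \eqref{astar}, \eqref{use1} and \eqref{use2} show that its norm is at most $C(B(t)+\sqrt\eps\|\Psi^a(t)\|_{(1)})\lesssim\sqrt\eps\|\varphi\|_{(9)}$. In the next proof, the extra factor $1+\eps$ only changes the constants in Step 2.

\subsection{Proof of Theorem \ref{thm2}}

Suppose first that $\rho_0=|\varphi\ra\la\varphi|$ with $\|\varphi\|_2=1$, and let $\varrho(t)=\Tr_\cF|\Psi^a(t)\ra\la\Psi^a(t)|$. The unitary $W(g_t)$ acts on $\cF$ alone and does not change the partial trace. So \eqref{poisson} and Theorem \ref{thm1} give
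\begin{equation}\label{e1}
\Bigl\|\sum_ne^{-N}\frac{N^n}{n!}\rho_{n,L}(t)-\varrho(t)\Bigr\|_{\cL^1}\lesssim\bigl(\sqrt\eps+\eps^{-3/2}L^{-1}\bigr)\|\varphi\|_{(9)} .
\end{equation}

\smallskip\noindent\textbf{Step 1. The equation for $\varrho$.}
The vector $e^{it(K+\dG(\ell)/\eps)}\Psi^a(t)$ is continuously differentiable in $\cH$. Hence $e^{itK}\varrho(t)e^{-itK}$ is continuously differentiable in $\cL^1$. Write its derivative as $e^{itK}D(t)e^{-itK}$, with $D(t)$ self-adjoint. For every bounded self-adjoint operator $A$ on $L^2(\R^3_X)$,
\[
\Tr[AD(t)]=\frac2{\sqrt\eps}\operatorname{Im}\la\Psi^a,A\,\Phi(\tau^X)\Psi^a\ra
=\frac2{\sqrt\eps}\operatorname{Re}\Bigl(i\int\bigl\la\Psi^a,[\overline{\tau^X(y)},A]\,a(y)\Psi^a\bigr\ra\,dy\Bigr).
\]
Substitute $a(y)\Psi^a=\sqrt\eps\,w^X(y)\Psi^a+\beta(t,y)$. By \eqref{use2}, the part containing $\beta$ is bounded by $C\eps^{-1/2}\|A\|\,B(t)\|\Psi^a(t)\|_{(6)}$. The other part equals $\Tr[A(J+J^*)]$, where
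\[
J=i\int\Bigl(w^X(y)\,\varrho\,\overline{\tau^X(y)}-\overline{\tau^X(y)}\,w^X(y)\,\varrho\Bigr)dy .
\]
This integral converges in $\cL^1$, since the integrand has trace norm at most $Cm(k)^2\la x\ra^{-6}\|\Psi^a\|_{(6)}$. The kernel of $J$ is
\[
i\bigl(\la\tau^{X'},w^X\ra-\la\tau^X,w^X\ra\bigr)\varrho(X,X').
\]
By Proposition \ref{optical}, $J+J^*$ has kernel $\int(e^{i\xi\cdot(X-X')}-1)\lambda(d\xi)\,\varrho(X,X')$. In other words, $J+J^*=\cG\varrho$. Taking the supremum over $\|A\|\le1$, we get
\[
\|D(t)-\cG\varrho(t)\|_{\cL^1}\lesssim\eps^{-1/2}B(t)\|\varphi\|_{(6)} .
\]
Thus $\varrho$ is a mild solution of \eqref{GF} with source $D-\cG\varrho$ and initial value $\rho_0$. Duhamel's formula, the contraction property and Lemma \ref{key} give
\begin{equation}\label{e2}
\|\varrho(t)-\rho^{M,a}(t)\|_{\cL^1}\lesssim\eps\,\|\varphi\|_{(9)}^2 .
\end{equation}

\smallskip\noindent\textbf{Step 2. Fixing the number of particles.}
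We claim that, uniformly in $n\ge0$,
\begin{equation}\label{add}
\|\rho_{n+1,L}(t)-\rho_{n,L}(t)\|_{\cL^1}\lesssim\eps^{-2}L^{-3}.
\end{equation}
By convexity we may suppose that the heavy particle and the first $n$ light ones start in a unit vector $\phi$, and the last one in $\chi_{L,k}$. Set $\phi_t=e^{-itH_{\eps,n}}\phi$ and $\chi_t=U_0(t/\eps)\chi_{L,k}$. By \eqref{cloud}, $\|\chi_t\|_\infty\le CL^{-3/2}$. Write
\[
e^{-itH_{\eps,n+1}}(\phi\otimes\chi_{L,k})=\phi_t\otimes\chi_t+\delta_t .
\]
Duhamel's formula gives $\|\delta_t\|\le Ct\eps^{-1}\|V\|_2L^{-3/2}$. Let $\eta_t=\int\overline{\chi_t(x)}\,\delta_t\,dx$, where $x=x_{n+1}$. Then $\eta_0=0$ and, in the mild sense,
\[
i\partial_t\eta_t=H_{\eps,n}\eta_t+\frac1\eps\int\overline{\chi_t(x)}\,V(x-X)\bigl(\phi_t\chi_t(x)+\delta_t\bigr)dx .
\]
The last term has norm at most $C\eps^{-1}(\|V\|_1L^{-3}+\|V\|_2L^{-3/2}\|\delta_t\|)$. Hence $\|\eta_t\|\lesssim\eps^{-2}L^{-3}$. For a bounded operator $A$ on $L^2(\R^3_X)$, adding the last particle changes the expectation of $A$ by
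\[
\la\phi_t,A\eta_t\ra+\la\eta_t,A\phi_t\ra+\la\delta_t,A\delta_t\ra ,
\]
and \eqref{add} follows. A Poisson variable of mean $N$ has mean absolute deviation at most $\sqrt N$. By \eqref{add} and \eqref{NL},
\begin{equation}\label{e3}
\Bigl\|\rho_{N,L}(t)-\sum_ne^{-N}\frac{N^n}{n!}\rho_{n,L}(t)\Bigr\|_{\cL^1}\lesssim\sqrt N\,\eps^{-2}L^{-3}=\sqrt\nu\,\eps^{-3/2}L^{-3/2}.
\end{equation}

\smallskip\noindent\textbf{Conclusion.}
Add \eqref{e1}, \eqref{e2} and \eqref{e3}, and use $1\le\|\varphi\|_{(9)}$, $L\ge1$ and $\eps^{-3/2}L^{-1}=\nu^{1/3}\eps^{-7/6}N^{-1/3}$. This proves \eqref{main} for pure states. Mixed states follow by spectral decomposition and linearity. Finally, states with finite moment are dense in trace norm, and both evolutions are contractions. This gives the last assertion. \qed

\section{Appendix}

\subsection{Smooth vectors}
Let $\mathcal E=\dG(1+|p|^2+|k|^2)$. We denote by $\cD$ the Fr\'echet space of vectors in $\cH$ for which all the norms
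\[
[\Psi]_{n,b}=\sum_{j+|\alpha|+|\beta|\le n}\|b^{\cN}\mathcal E^jP^\beta X^\alpha\Psi\|,\qquad n\ge0,\ b\ge1,
\]
are finite. It is contained in the domain of $\mathbb H$, and it contains $\varphi\otimes\Omega$ for every Schwartz function $\varphi$.

\begin{lem}\label{domain}
The operator $H^a$ is essentially self-adjoint on $\cD$. The operators $U(t)$ and $W(g_0)$ map $\cD$ continuously into itself, and $t\mapsto U(t)\Psi$ is continuously differentiable in $\cD$ for $\Psi\in\cD$.
\end{lem}

\begin{proof}
Here constants may depend on $\eps$, $L$, $n$, $b$ and a bounded time interval. The group generated by $K+\dG(\ell)/\eps$ acts continuously on $\cD$ and is bounded in each of its norms. By \eqref{tauhat}, any $X$-derivative of $\widehat{\tau^X}$, multiplied by any polynomial in $(p,k)$, is bounded in $\fh$ uniformly in $X$. The Leibniz rule gives
\[
[a^\#(\tau^X)\Psi]_{n,b}\le C[(\cN+1)^{1/2}\Psi]_{n,b},\qquad a^\#=a,\ a^*.
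\]
Each $a^\#$ changes $\cN$ by one, and $z^j\le j!\,e^z$ for $z\ge0$. So the $j$-th term of the Dyson series in $\Phi(\tau^X)$ is bounded by
\[
\frac{(C|t|)^j}{j!}\,[(\cN+j)^{j/2}\Psi]_{n,b}\le\frac{(C'|t|)^j}{\sqrt{j!}}\,[\Psi]_{n,2b}.
\]
The series converges in $\cD$ and solves the Schr\"odinger equation for the symmetric operator $H^a$. It thus defines a unitary group that leaves $\cD$ invariant and is differentiable on it. Such a dense invariant subspace is a core for the generator \cite[Theorem VIII.10]{RS}. The exponential series of $W(g_0)$ is treated in the same way.
\end{proof}

\subsection{A local decay estimate}

\begin{lem}\label{decay}
The integral defining $w^X_s(y)$ converges absolutely, and $w^X_0=w^X$. For each $y$, all $X$-derivatives of $w^X_s(y)$ are bounded. Moreover, \eqref{wbound} holds with
\[
d_s(x,k)=\la x\ra^2\la s\ra^{-1/2}\bigl(1+|k|^2\la s\ra\bigr)^{-1}.
\]
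\end{lem}

\begin{proof}
Let $v$ be a Schwartz function and $h(\sigma)=[U_0(\sigma)v](x)$. Use the Fourier representation for $\sigma\le1$ and the kernel $(2\pi i\sigma)^{-3/2}e^{i|x-x'|^2/(2\sigma)}$ for $\sigma\ge1$. This gives
\[
|h(\sigma)|\le C_v\la\sigma\ra^{-3/2},\qquad|h'(\sigma)|\le C_v\la x\ra^2\la\sigma\ra^{-5/2},
\]
where $C_v$ is a Schwartz seminorm of $v$. The integral $\int_s^\infty e^{i\sigma|k|^2/2}h(\sigma)\,d\sigma$ is therefore bounded by $CC_v\la s\ra^{-1/2}$. After one integration by parts, it is also bounded by $CC_v\la x\ra^2|k|^{-2}\la s\ra^{-3/2}$. Together these bounds give $CC_vd_s(x,k)$. Now
\[
w^X_s(y)=-i\,m(k)e^{ik\cdot X}\int_s^\infty e^{i\sigma|k|^2/2}[U_0(\sigma)\tau_k](x-X)\,d\sigma .
\]
Derivatives in $X$ produce powers of $k$ and derivatives of $\tau_k$. The resulting polynomial growth in $k$ is absorbed by $m(k)$. Since $\la x-X\ra^2\le2\la x\ra^2\la X\ra^2$, the first bound in \eqref{wbound} follows. The second follows from
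\[
\int_{\R^3}\la x\ra^{-4}dx<\infty,\qquad\int_{\R^3}\bigl(1+|k|^2\la s\ra\bigr)^{-2}dk=C\la s\ra^{-3/2}.
\]
Finally, let $\delta\downarrow0$ in $(H_0-E-i\delta)^{-1}\tau_k=i\int_0^\infty e^{i\sigma(E+i\delta)}U_0(\sigma)\tau_k\,d\sigma$, with $E=|k|^2/2$. The left-hand side converges pointwise to $G_k*\tau_k=-w_k$, so $w^X_0=w^X$.
\end{proof}

\subsection{A single light particle}
This subsection is independent of the rest and uses the setting of \cite{AHN}. The dimension is arbitrary, $N=1$, and the coupling is $(1+\eps)/\eps$. We assume that $H_0+V$ is self-adjoint, and that
\[
S(\sigma,\sigma')=U_0(-\sigma')e^{-i(\sigma+\sigma')(H_0+V)}U_0(-\sigma)
\]
converges strongly, as $\sigma,\sigma'\to\infty$, to a unitary operator $S$. We also assume that $\||x|S\chi\|_2\le\||x|\chi\|_2+C\|\chi\|_{H^s}$ for some $s$. Let $\widehat S$ act at fixed $X$ as the scattering operator of $V(\cdot-X)$, and let $U^f(t)=U_0(t)\otimes U_0(t/\eps)$.

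The term $\eps^{1-\gamma}$ in the estimate of \cite{AHN} disappears if the collision is placed at the arrival time $t_c=\eps^{1-\gamma}$ instead of at time zero. The proof uses their change of variables.

\begin{prop}
Let $\varphi,\chi$ be Schwartz functions and $\gamma\in(0,1)$. Let $\psi_\eps(t)$ be the two-body solution with initial value $\varphi\otimes U_0(-\eps^{-\gamma})\chi$. Put $\psi_c=U_0(t_c)\varphi\otimes\chi$ and $\phi(R,r)=\psi_c(R,R+r)$. Then, for $t\ge t_c$,
\[
\|\psi_\eps(t)-U^f(t-t_c)\widehat S\psi_c\|_2\le\|(S(\sigma,\sigma')-S)\phi\|_2+C\eps .
\]
Here $\sigma=\frac{1+\eps}\eps t_c$, $\sigma'=\frac{1+\eps}\eps(t-t_c)$, the scattering operators act on $r$, and $C$ is independent of $\eps$, $\gamma$ and $t$.
\end{prop}

\begin{proof}
Define the unitary operator $(\cT_\eps\psi)(R,r)=\psi(R-\frac{\eps r}{1+\eps},R+\frac r{1+\eps})$. By Plancherel's theorem in $R$,
\[
\|(\cT_\eps-\cT_0)\psi\|_2\le\eps\|r\cdot\nabla_R\cT_0\psi\|_2 .
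\]
We have $\psi_\eps(0)=U^f(-t_c)\psi_c$, and the centre of mass moves freely. Therefore
\[
\psi_\eps(t)=U^f(t-t_c)\,\cT_\eps^{-1}S(\sigma,\sigma')\cT_\eps\psi_c .
\]
Using $\cT_0\psi_c=\phi$ and $\cT_0\widehat S=S\cT_0$, we bound the error by
\[
\|(S(\sigma,\sigma')-S)\phi\|_2+\eps\|r\cdot\nabla_R\phi\|_2+\eps\|r\cdot\nabla_RS\phi\|_2 .
\]
The last two norms are bounded uniformly for $t_c\in[0,1]$, by the hypothesis on $S$ and because $S$ commutes with $\nabla_R$.
\end{proof}

\end{document}
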